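\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Quadratic APN Functions and MRD Codes in\\ Characteristic Two Have Solvable Automorphism Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hughes conjectured that the autotopism group of a finite semifield is solvable.
We settle the same question for two close relatives of semifields: quadratic almost perfect nonlinear (APN) functions and maximum rank distance (MRD) codes in characteristic two.
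Every quadratic APN function of $\F_2^n$ with $n\ge5$ has a solvable automorphism group.
This is false for $n=3$ and $n=4$.
Every linear MRD code of $n\times n$ matrices over a field of even order, with minimum distance $3\le d\le n-1$, also has a solvable automorphism group, provided that $n\ge5$ and $n\ne8$.
In both cases the linear symmetries have a cyclic Sylow 2-subgroup, whose order divides $n$.
The proofs extend an intertwiner lemma of Bellini from one symmetry of prime order to a whole 2-group.
They use no computation.
Hughes's conjecture itself, which is the case $d=n$, remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

A finite semifield is given by a bilinear product on $\F_q^n$ without zero divisors.
Its \emph{autotopisms} are the invertible changes of the two inputs and of the output that preserve the product.
An old conjecture of Hughes says that they form a solvable group; see~\cite[Ch.~VIII]{HP} and~\cite[Problem~11.76]{Kourovka}.

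Two central objects of coding theory and cryptography arise by allowing a few zero divisors.
A quadratic \emph{almost perfect nonlinear} (APN) function~\cite{Nyberg} is given by an alternating product on $\F_2^n$ that vanishes only on dependent pairs.
A linear \emph{maximum rank distance} (MRD) code~\cite{Delsarte} is a largest space of matrices whose nonzero elements have rank at least $d$.
The square MRD codes with $d=n$ are the semifields.

Hughes's question applies to both objects: can the automorphism group be nonsolvable?
To our knowledge, the answer was known only for particular families and under transitivity assumptions.
A general answer cannot rely on a classification, since there are millions of quadratic APN classes already in dimension eight~\cite{BLLPR}.

Our starting point is the recent work of Bellini~\cite{Bellini} on quadratic APN functions of $\F_2^{10}$.
He excludes most symmetries of prime order by the following idea.
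\emph{A vector fixed by a symmetry gives an intertwiner from the input space to the output space, and the kernel of this intertwiner is known.}
So the input module must nearly fit into the output module.
We apply this idea to 2-groups, in all dimensions.

\subsection{Why a kernel helps}
Let a 2-group $P$ act on an input space $V$ and an output space $W$ of the same dimension, in characteristic two.
For a semifield, a fixed vector gives an isomorphism $V\to W$.
This puts no restriction on $P$.
For an APN function it gives an embedding of $V/\langle b\rangle$ into $W$, where $b$ is the fixed vector.
If $P$ is not cyclic and $V$ is a free module, this quotient has more fixed vectors than $V$.
So it does not fit into a free module $W$.
Most of our work deals with the modules that are not free.
Table~\ref{tab:compare} compares the three situations.

\begin{table}[t]
\centering
\caption{Hughes's question in characteristic two.}\label{tab:compare}
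\begin{tabular}{@{}lll@{}}
\toprule
Object & kernel of the intertwiner & group solvable \\
\midrule
Semifield & zero & open \\
Quadratic APN function, $n\ge5$ & dimension $1$ & yes (Theorem~\ref{thm:apn}) \\
Linear MRD code, $3\le d\le n-1$, $n\ge5$, $n\ne8$ & dimension $n-d$ & yes (Theorem~\ref{thm:mrd}) \\
\bottomrule
\end{tabular}
\end{table}

\subsection{Contributions}
We write $G(F)$ for the group of linear self-equivalences of a quadratic function $F$, and $G(\C)$ for the group of linear automorphisms of a code $\C$.
Section~\ref{sec:prelim} defines these groups and the full automorphism groups $\Aut(F)$ and $\Aut(\C)$.

\begin{theorem}\label{thm:apn}
Let $F$ be a quadratic APN function of $\F_2^n$ with $n\ge5$.
Then every 2-subgroup of $G(F)$ is cyclic, and its order divides $n$.
The groups $G(F)$ and $\Aut(F)$ are solvable.
\end{theorem}

\begin{theorem}\label{thm:mrd}
Let $q$ be even, $n\ge5$ and $n\ne8$.
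Let $\C$ be an $\F_q$-linear MRD code of $n\times n$ matrices with minimum distance $d$, where $3\le d\le n-1$.
Then every 2-subgroup of $G(\C)$ is cyclic, and its order divides $n$.
The groups $G(\C)$ and $\Aut(\C)$ are solvable.
\end{theorem}

\begin{itemize}
\item \emph{Sharpness.}
Theorem~\ref{thm:apn} fails for $n=3$ and $n=4$, so it decides the question in every dimension $n\ge3$.
The bound on the order of a 2-subgroup is attained in both theorems.
\item \emph{Subfield coefficients.}
For $n\ge5$, a quadratic APN function has a self-equivalence of order $2^e$ exactly when it is equivalent to a polynomial over the subfield of index $2^e$ (Corollary~\ref{cor:subfield}).
\item \emph{What we do not prove.}
We do not settle Hughes's conjecture.
In Theorem~\ref{thm:mrd}, the distance $d=n$ is that conjecture in even order, and $d=2$ is equivalent to it by duality.
For $d=1$ the code is the whole matrix space, and the group is not solvable.
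We also leave open odd $q$ and the sizes $n=4$ and $n=8$.
\end{itemize}

\subsection{Related work}
Burmester and Hughes~\cite{BH} and Ganley~\cite{Ganley} proved cases of Hughes's conjecture by studying involutions.
The plan of controlling a Sylow 2-subgroup and then using the odd order theorem comes from this line of work.
Santonastaso and Zhou recently determined the autotopism groups of cyclic semifields~\cite{SZ}.

Liebhold and Nebe determine the automorphism groups of Gabidulin codes~\cite{LN}, and Sheekey surveys other MRD families~\cite{Sheekey}.
Kaspers and Zhou determine the groups of the Taniguchi APN functions~\cite{KZ}.
Dempwolff treats bilinear dual hyperovals with a doubly transitive group~\cite{Dempwolff}.

Beierle and Leander~\cite{BL} and Baudrin et al.~\cite{Baudrin} bound the fixed spaces of a single self-equivalence.
Involutions also play a role in the work of Yoshiara~\cite{Yoshiara} and of Dempwolff and Edel~\cite{DE}.
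The closest work to ours is~\cite{Bellini}.
Its Lemmas~4 and~6 are the intertwiner and restriction arguments used below.
Our treatment of one involution of an APN function (Section~\ref{sec:apninv}) is a short step from them.
The main new parts are the exclusion of noncyclic 2-groups and the transfer of the method to MRD codes.

\subsection{Organization}
Section~\ref{sec:prelim} fixes the definitions and states the results we cite.
Section~\ref{sec:modules} proves two lemmas on modules.
Section~\ref{sec:apn} treats APN functions, and Section~\ref{sec:mrd} treats MRD codes.
Section~\ref{sec:results} proves the two theorems and draws consequences.
Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

All groups are finite.
All vector spaces have finite dimension over a finite field $K$ of characteristic two.

\subsection{Quadratic APN functions}
Let $V$ and $W$ be $\F_2$-spaces of dimension $n$.
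A function $F\colon V\to W$ is \emph{quadratic} if its polar form
\[
\beta(x,y)=F(x+y)+F(x)+F(y)+F(0)
\]
is bilinear.
This form is alternating, hence symmetric.
Put $\beta_b=\beta(b,\cdot)$.
The function $F$, and also $\beta$, is called \emph{APN} if $\ker\beta_b=\{0,b\}$ for every $b\ne0$.
The \emph{linear self-equivalences} of $F$ form the group
\[
G(F)=\{(A,B)\in\GL(V)\times\GL(W):\ \beta(Ax,Ay)=B\beta(x,y)\text{ for all }x,y\}.
\]
Two functions are \emph{EA-equivalent} if one arises from the other by affine permutations of the input and the output, and the addition of an affine map.

The group $\Aut(F)$ consists of the affine permutations of $V\times W$ that preserve the graph of $F$.
It contains the elementary abelian group $T$ of the maps
\begin{equation}\label{eq:T}
(x,y)\mapsto\bigl(x+b,\ y+\beta(b,x)+F(b)+F(0)\bigr),\qquad b\in V.
\end{equation}
The group $T$ acts regularly on the graph.
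Dempwolff and Edel proved that $T$ is normal in $\Aut(F)$ when $F$ is quadratic APN and $n\ge4$~\cite{DE}; see also~\cite{KZ}.
We use this only to pass from $G(F)$ to $\Aut(F)$.

\subsection{MRD codes}
Let $V$ and $W$ be $\F_q$-spaces of dimension $n$, and put $k=n-d+1$.
A \emph{linear MRD code} of minimum distance $d$ is a subspace $\C\subseteq\Hom(V,W)$ of dimension $nk$ whose nonzero elements have kernels of dimension at most $k-1$.
Its \emph{linear automorphisms} form the group
\[
G(\C)=\{(A,B)\in\GL(V)\times\GL(W):\ B\,\C A^{-1}=\C\}.
\]
The group $\Aut(\C)$ also allows a field automorphism and matrix transposition.
So the image of $G(\C)$ in $\Aut(\C)$ is normal, with abelian quotient.

We use two operations that leave $G(\C)$ unchanged as an abstract group.
\begin{itemize}
\item \emph{Duality.}
The code $\{f'\in\Hom(W,V):\operatorname{tr}(f'f)=0\text{ for all }f\in\C\}$ is a linear MRD code with $k$ replaced by $n-k$~\cite{Delsarte}.
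It exchanges the roles of $V$ and $W$.
\item \emph{Transposition.}
The transposed maps form a linear MRD code in $\Hom(W^*,V^*)$ with the same $k$.
The group acts on the dual spaces contragrediently.
\end{itemize}
The condition $3\le d\le n-1$ means $2\le k\le n-2$.
By duality we may assume $2\le k\le n/2$.

\subsection{Notation}
An element $g=(A,B)$ acts on $V$ by $A$ and on $W$ by $B$.
We write $g$ for both actions.
We write $V^g$ and $V^P$ for the fixed spaces of an element $g$ and of a group $P$.
The space of linear maps $X\to W$ that commute with $P$ is $\Hom_P(X,W)$.
A $P$-module is \emph{free} if it is a direct sum of copies of the group algebra $KP$.

If $g^2=1$, put $\eps_g=g+1$.
Then $\eps_g^2=0$, so $\eps_gV\subseteq V^g$.
We say that $g$ is \emph{free on $V$} if $\eps_gV=V^g$.
This means that $\dim V^g=\frac12\dim V$, or that $V$ is a free $\langle g\rangle$-module.

\subsection{Results from group theory}
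We use four standard facts.
\begin{enumerate}
\item[(G1)] A 2-group fixes a nonzero vector in every nonzero module over $K$.
So an invariant subspace of a module lies in invariant subspaces of all larger dimensions, up to that of the module.
\item[(G2)] A 2-group without a Klein four-subgroup is cyclic or generalized quaternion~\cite[Sec.~5.4]{Gorenstein}.
In the second case it contains the quaternion group $Q_8$.
\item[(G3)] A module over $K$ for a 2-group is free if it is free for every elementary abelian subgroup (Chouinard~\cite{Chouinard}).
\item[(G4)] A group with a cyclic Sylow 2-subgroup has a normal subgroup of odd order and 2-power index (Burnside~\cite[Sec.~7.6]{Gorenstein}).
So it is solvable, by the theorem of Feit and Thompson~\cite{FT}.
\end{enumerate}

\section{Two lemmas on modules}\label{sec:modules}

By (G2), we must exclude the Klein four-group and $Q_8$.
This section collects what we need about their modules.

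\subsection{Klein four-groups}
Let $P=\{1,g,h,gh\}$ be a Klein four-group, and put $N=1+g+h+gh$.
For involutions $s,t\in P$ we have
\begin{equation}\label{eq:products}
\eps_s\eps_t=N\ \text{ if }s\ne t,\qquad \eps_s\eps_t=0\ \text{ if }s=t.
\end{equation}
Also $\eps_{gh}=\eps_g+\eps_h+N$.

\begin{lemma}\label{lem:klein}
Let $V$ be a $P$-module of dimension $2m$ on which all three involutions are free.
Let $a=\dim NV$ and $S=V^P$.
\begin{enumerate}
\item[(i)] The map $\eps_h$ has rank $a$ on $V^g$. So $\dim S=m-a$ and $a\le m/2$.
\item[(ii)] We have $NV\subseteq S$, and $\eps_g,\eps_h$ map $\ker N$ into $S$.
\item[(iii)] Let $Nv_1,\dots,Nv_i$ be linearly independent.
Then the $2i$ vectors $\eps_gv_l,\eps_hv_l$ are linearly independent modulo $S$.
They are fixed by $P$ modulo $\langle Nv_1,\dots,Nv_i\rangle$.
\item[(iv)] If $a=0$, then $V^g=V^h=V^{gh}=S$.
There is a linear map $\varphi$ of $S$ with $\eps_h=\varphi\eps_g$ on $V$, and both $\varphi$ and $\varphi+1$ are invertible.
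\end{enumerate}
\end{lemma}

\begin{proof}
We have $\eps_hV^g=\eps_h\eps_gV=NV$, and the kernel of $\eps_h$ on $V^g$ is $S$.
This gives (i) and $NV\subseteq S$.
The rest of (ii) follows from~\eqref{eq:products}.

For (iii), let $u=\sum_l(\alpha_l\eps_gv_l+\gamma_l\eps_hv_l)$.
Then $\eps_hu=\sum_l\alpha_lNv_l$ and $\eps_gu=\sum_l\gamma_lNv_l$.
Both claims follow.

For (iv), the three fixed spaces contain $S$, and all four spaces have dimension $m$.
So $\eps_g$, $\eps_h$ and $\eps_{gh}=\eps_g+\eps_h$ induce isomorphisms $V/S\to S$.
\end{proof}

\subsection{The quaternion group}

\begin{lemma}\label{lem:quat}
Let $V$ be a nonzero module for $Q=Q_8$ on which the central involution is free.
Then $\dim V=8r$ with $r=\dim V^Q$, and the following hold.
\begin{enumerate}
\item[(i)] For every nonzero $b\in V^Q$ we have $\dim(V/\langle b\rangle)^Q\ge r+1$.
\item[(ii)] Let $r\ge2$ and $1\le j\le4r-1$.
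Then some invariant subspace $X$ of dimension $j$ has $\dim(V/X)^Q\ge r+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (G3), $V=V_1\oplus\dots\oplus V_r$ with $V_i\cong KQ$.
Each $V_i$ has a fixed space of dimension one, and every fixed vector has the form $b=\sum_{s\in Q}sv$.

For a homomorphism $\chi\colon Q\to(\F_2,+)$ put $u_\chi=\sum_s\chi(s)\,sv$.
Then $tu_\chi=u_\chi+\chi(t)b$ for all $t\in Q$.
So $u_\chi$ is fixed modulo $b$.
Two independent homomorphisms give two such vectors that are independent modulo $V^Q$.
Together with $V^Q/\langle b\rangle$ they span a space of dimension $r+1$.
This proves (i).

For (ii), let $X_1$ be the fixed space of $V_1$.
We have $j-1\le4r-2\le7(r-1)$.
So by (G1) there are proper invariant subspaces $X_i\subset V_i$, $2\le i\le r$, of total dimension $j-1$.
Put $X=X_1\oplus\dots\oplus X_r$.
By (i), the fixed space of $V_1/X_1$ has dimension at least two.
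By (G1), each other $V_i/X_i$ has a nonzero fixed space.
\end{proof}

\section{Quadratic APN functions}\label{sec:apn}

In this section $K=\F_2$, and $\beta\colon V\times V\to W$ is the polar form of a quadratic APN function $F$, with $\dim V=\dim W=n$.

\subsection{Intertwiners and restriction}
Let $P\le G(F)$ fix a vector $b\ne0$.
Then $\beta_b(sy)=\beta(sb,sy)=s\beta_b(y)$ for all $s\in P$.
So
\begin{equation}\label{eq:intertwiner}
\beta_b\colon V\to W\text{ commutes with }P\text{ and has kernel }\langle b\rangle.
\end{equation}
For one element of prime order, this is~\cite[Lemma~4]{Bellini}.
If $s\in G(F)$ satisfies $s^2=1$, then the symmetry of $\beta$ gives
\begin{equation}\label{eq:swap}
\beta(sy,y)\in W^s\qquad\text{for all }y\in V.
\end{equation}

The next lemma is~\cite[Lemma~6]{Bellini}; see also~\cite{Gow}.
We include the argument.

\begin{lemma}\label{lem:restriction}
Let $D\subseteq V$ be a subspace of dimension $t\ge3$.
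Then $\beta(D,D)$ spans a space of dimension at least $t$.
\end{lemma}

\begin{proof}
Call this span $E$.
It contains $\beta_b(D)$, which has dimension $t-1$ for each nonzero $b\in D$.
Suppose $\dim E=t-1$.
Then $\beta_b(D)=E$ for all such $b$.
So $e\circ\beta$ is nondegenerate on $D$ for every nonzero $e\in E^*$, and $t$ is even.
The Pfaffian of $e\circ\beta$ is a form of degree $t/2$ in $t-1>t/2$ variables with no nontrivial zero.
This contradicts Chevalley's theorem.
\end{proof}

\subsection{Involutions}\label{sec:apninv}

\begin{lemma}\label{lem:ranks}
Let $n$ be arbitrary, and let $g\in G(F)$ satisfy $g^2=1$.
Let $r$ and $r'$ be the ranks of $\eps_g$ on $V$ and on $W$.
If $r\ge1$, then $r'\le r$.
\end{lemma}

\begin{proof}
Choose $y$ with $b=\eps_gy\ne0$.
The map $\beta_b$ sends $V^g$ into $W^g$ by~\eqref{eq:intertwiner}.
Also $\beta_b(y)=\beta(gy,y)\in W^g$ by~\eqref{eq:swap}.
The space $V^g+\langle y\rangle$ has dimension $n-r+1$, and the kernel of $\beta_b$ has dimension one.
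So $n-r\le n-r'$.
\end{proof}

\begin{proposition}\label{prop:apninv}
Let $n\ge5$. Every involution $g\in G(F)$ is free on $V$ and on $W$.
\end{proposition}

\begin{proof}
Let $r$ and $r'$ be as in Lemma~\ref{lem:ranks}.
By Lemma~\ref{lem:restriction}, the values of $\beta$ span $W$.
So $g$ is not the identity on $V$.
Hence $r\ge1$, and $r'\le r\le n/2$.

For $x\in V^g$ we have $\beta(x,\eps_gy)=\eps_g\beta(x,y)$.
So $\beta(V^g,\eps_gV)\subseteq\eps_gW$.
Take a nonzero $b\in\eps_gV$.
Then $\beta_b$ maps $V^g$ into $\eps_gW$, which gives $n-r-1\le r'\le r$.
Thus $\eps_gV$ has codimension at most one in $V^g$.
Since $\beta$ is alternating, it follows that $\beta(V^g,V^g)\subseteq\eps_gW$.

Now $\dim V^g=n-r\ge3$, so Lemma~\ref{lem:restriction} gives $n-r\le r'$.
Together with $r'\le r\le n/2$, this forces $r=r'=n/2$.
\end{proof}

\subsection{Klein four-groups}

\begin{proposition}\label{prop:apnklein}
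Let $n\ge5$. Then $G(F)$ contains no Klein four-group.
\end{proposition}

\begin{proof}
Suppose that $P=\{1,g,h,gh\}$ is one.
By Proposition~\ref{prop:apninv}, $n=2m$ with $m\ge3$, and Lemma~\ref{lem:klein} applies to $V$ and to $W$.
Put $a=\dim NV$ and $a'=\dim NW$.
The form $\beta$ restricts to an APN form $V^g\times V^g\to W^g$, and both spaces have dimension $m$.
The element $h$ acts on this restriction.
By Lemma~\ref{lem:klein}(i), the ranks of $\eps_h$ there are $a$ and $a'$.

\emph{Case $a\ge1$.}
Lemma~\ref{lem:ranks}, applied to the restriction, gives $a'\le a$.
Choose $v$ with $b=Nv\ne0$.
Then
\[
\beta_b(v)=\beta(gv,v)+\beta(hv,v)+\beta(ghv,v).
\]
By~\eqref{eq:swap}, each term $\beta(sv,v)$ lies in $W^s=\eps_sW$.
So $\eps_g\beta_b(v)$ and $\eps_h\beta_b(v)$ lie in $NW$, by~\eqref{eq:products}.
By~\eqref{eq:intertwiner}, $\beta_b$ therefore maps the space
\[
NV+\langle\eps_gv,\eps_hv\rangle
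\]
into $NW$.
This space has dimension $a+2$ by Lemma~\ref{lem:klein}(ii) and~(iii).
So $a+1\le a'$, a contradiction.

\emph{Case $a=0$.}
Then $h$ is the identity on $V^g$.
By Lemma~\ref{lem:restriction}, $\beta(V^g,V^g)$ spans $W^g$, so $a'=0$ as well.
Lemma~\ref{lem:klein}(iv) gives $V^g=V^h=V^{gh}$ and $W^g=W^h$.

Take $y\notin V^g$ and put $b=\eps_gy$.
This is a nonzero vector fixed by $P$.
By~\eqref{eq:swap}, $\beta_b(y)=\beta(gy,y)$ lies in $W^g=W^h$.
So $\beta_b(\eps_hy)=\eps_h\beta_b(y)=0$.
Hence $\eps_hy=0$ or $\eps_hy=\eps_gy$.
This means that $y\in V^h$ or $y\in V^{gh}$, a contradiction.
\end{proof}

\section{MRD codes}\label{sec:mrd}

In this section $K=\F_q$ with $q$ even, and $\C\subseteq\Hom(V,W)$ is a linear MRD code with $2\le k\le n/2$.
An element $s\in G(\C)$ acts on $\C$ by $f\mapsto sfs^{-1}$.

\subsection{Intertwiners}
A fixed codeword now takes the place of the map $\beta_b$.
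We can also choose its kernel.

\begin{lemma}\label{lem:mrd}
Let $P$ be a 2-subgroup of $G(\C)$, and let $X$ be a subspace of $V$.
\begin{enumerate}
\item[(i)] If $\dim X=k$, then restriction is a bijection $\C\to\Hom(X,W)$.
\item[(ii)] If $X$ is invariant and $\dim X=k$, then $\dim\Hom_P(X,W)=\dim\C^P$.
So this number does not depend on $X$.
\item[(iii)] If $X$ is invariant and $\dim X=k-1$, then $\dim(V/X)^P\le\dim W^P$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the restriction map is injective, and both spaces have dimension $nk$.
If $X$ is invariant, this map commutes with $P$, which gives (ii).

For (iii), the codewords that vanish on $X$ form an invariant subspace of $\C$.
It has dimension $n$ by (i).
By (G1) it contains a nonzero fixed codeword $f$.
Then $f$ commutes with $P$, and its kernel is exactly $X$.
So $f$ embeds $V/X$ into $W$ as a $P$-module.
\end{proof}

By (i), the values of a codeword on two independent vectors can be prescribed freely.
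Also, a codeword that vanishes on a subspace of dimension at least $n/2$ is zero.

\subsection{Involutions}

\begin{proposition}\label{prop:mrdinv}
Every involution $g\in G(\C)$ is free on $V$ and on $W$.
\end{proposition}

\begin{proof}
Suppose first that $g$ is not the identity on $V$, and choose $y$ with $\eps_gy\ne0$.
We have $\dim V^g\ge n/2\ge k$.
So there are invariant subspaces of dimension $k$ of the two forms
\[
X\subseteq V^g\qquad\text{and}\qquad X'=\langle y,\eps_gy\rangle\oplus X_0\ \text{ with }X_0\subseteq V^g.
\]
The first summand of $X'$ is the group algebra of $\langle g\rangle$.
Lemma~\ref{lem:mrd}(ii) gives
\[
k\dim W^g=n+(k-2)\dim W^g.
\]
So $g$ is free on $W$.
By transposition, if $g$ is not the identity on $W$, then it is free on $V$.
Since $g$ moves a vector of at least one of the two spaces, it is free on both.
\end{proof}

\subsection{Klein four-groups}
Suppose that $P=\{1,g,h,gh\}$ is a Klein four-subgroup of $G(\C)$.
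By Proposition~\ref{prop:mrdinv}, $n=2m$, and Lemma~\ref{lem:klein} applies to $V$ and to $W$.
Put
\[
a=\dim NV,\qquad a'=\dim NW,\qquad S=V^P,\qquad j=k-1.
\]
Then $\dim S=m-a$, $\dim W^P=m-a'$ and $1\le j\le m-1$.
Transposition exchanges $a$ and $a'$.

\begin{lemma}\label{lem:count}
If $a\ge1$ and $k\le m-a$, then $a'=m/2$.
\end{lemma}

\begin{proof}
Choose $v$ with $Nv\ne0$, and put $Y=\langle\eps_gv,Nv\rangle$.
This is the permutation module of $P$ on the cosets of $\langle g\rangle$.
So $\Hom_P(Y,W)\cong W^g$ has dimension $m$.
Since $k\le\dim S$, there are subspaces of dimension $k$ of the forms $X\subseteq S$ and $X'=Y\oplus X_0$ with $X_0\subseteq S$.
Lemma~\ref{lem:mrd}(ii) gives $k(m-a')=m+(k-2)(m-a')$.
\end{proof}

\begin{proposition}\label{prop:mrdklein}
Let $n\ge5$. Then $G(\C)$ contains no Klein four-group.
\end{proposition}

\begin{proof}
Suppose that $P$ is one, with the notation above.
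Then $m\ge3$.
By transposition we may assume $a\le a'$.
By Lemma~\ref{lem:mrd}(iii), every invariant subspace $X$ of dimension $j$ satisfies
\begin{equation}\label{eq:fit}
\dim(V/X)^P\le m-a'.
\end{equation}

\emph{Case $a\ge1$ and $j\ge m-a$.}
By (G1) we can choose $X\supseteq S$.
By Lemma~\ref{lem:klein}(ii), the image of $\ker N$ in $V/X$ is fixed by $P$.
Its dimension is at least $2m-a-j\ge m-a+1$.
This contradicts~\eqref{eq:fit}.

\emph{Case $a\ge1$ and $j<m-a$.}
Lemma~\ref{lem:count} gives $a'=m/2$, so the right side of~\eqref{eq:fit} is $m/2$.
Choose $X\subseteq S$ of dimension $j$, with $X\subseteq NV$ if $j\le a$, and $X\supseteq NV$ otherwise.
We bound $e=\dim(V/X)^P$ in two ways.

First, $S/X$ is fixed, and Lemma~\ref{lem:klein}(iii) adds $2\min(a,j)$ independent fixed vectors.
So
\[
e\ge m-a-j+2\min(a,j).
\]
Second, consider the map $v\mapsto(\eps_gv,\eps_hv)$ from $\ker N$ to $(S/X)^2$.
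Its kernel contains $X$ and is fixed modulo $X$.
So
\[
e\ge(2m-a)-2(m-a-j)-j=a+j.
\]
If $j\le a$, the first bound gives $e\ge m-a+j>m/2$.
If $j>a$, the average of the two bounds gives $e\ge m/2+a>m/2$.
Both contradict~\eqref{eq:fit}.

\emph{Case $a=0$ and $a'\ge1$.}
Let $\varphi$ be the map of Lemma~\ref{lem:klein}(iv).
For $X\subseteq S$, a vector $y$ is fixed modulo $X$ exactly when $\eps_gy\in X\cap\varphi^{-1}X$.
The map $\eps_g\colon V\to S$ is onto, with kernel of dimension $m$.
So for $\dim X=j$ we get
\begin{equation}\label{eq:krylov}
\dim(V/X)^P=m-j+\dim(X\cap\varphi^{-1}X)=m+j-\dim(X+\varphi X).
\end{equation}

In every dimension up to $m$ there is a subspace $X\subseteq S$ with $\dim(X+\varphi X)\le\dim X+1$.
Indeed, start from $X=0$.
If $\varphi X\subseteq X$, add any new vector of $S$.
Otherwise replace $X$ by $X+\varphi X$.
Each step raises the dimension by one and keeps the inequality.
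So~\eqref{eq:fit} and~\eqref{eq:krylov} give $a'=1$.
They also show that $\varphi$ is not a scalar, since a scalar would give $a'=0$.

If $k=2$, then $k\le m-a'$.
Lemma~\ref{lem:count}, applied to the transposed code, gives $a=m/2$.
This is a contradiction.

So let $k\ge3$.
Choose $x\in S$ such that $x$ and $\varphi x$ are independent, and choose $y$ with $\eps_gy=x$.
The module $Y=\langle y,x,\varphi x\rangle$ has dimension three, is generated by $y$, and is killed by $N$.
Hence $Y\cong KP/\langle N\rangle$.
So $\Hom_P(Y,W)$ is isomorphic to the kernel of $N$ on $W$, which has dimension $2m-1$.
Compare a subspace of $S$ of dimension $k$ with a subspace $Y\oplus X_0$ of dimension $k$, where $X_0\subseteq S$.
Lemma~\ref{lem:mrd}(ii) gives
\[
k(m-1)=2m-1+(k-3)(m-1).
\]
So $m=2$, a contradiction.

\emph{Case $a=a'=0$.}
Now $\eps_{gh}=\eps_g+\eps_h$ on both spaces.
For $f\in\C$ this gives
\[
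\sum_{s\in P}sfs=\eps_gf\eps_h+\eps_hf\eps_g.
\]
The left side is a codeword.
The right side vanishes on $S$, which has dimension $n/2$.
So both sides are zero, that is,
\begin{equation}\label{eq:commute}
\eps_gf(\varphi x)=\eps_hf(x)\qquad\text{for all }f\in\C,\ x\in S.
\end{equation}
Suppose that $x$ and $\varphi x$ are independent.
Then some codeword has $f(x)=0$ and $f(\varphi x)\notin W^g$, against~\eqref{eq:commute}.
So $\varphi$ is a scalar $\lambda$, and $\lambda\ne0,1$ by Lemma~\ref{lem:klein}(iv).
For $x\ne0$ the value $f(x)$ is arbitrary.
So~\eqref{eq:commute} shows that $\eps_h=\lambda\eps_g$ holds on $W$ as well as on $V$.

Write $\eps=\eps_g$.
For $f\in\C$, the code contains
\[
gfg+f=\eps f+f\eps+\eps f\eps\qquad\text{and}\qquad hfh+f=\lambda(\eps f+f\eps)+\lambda^2\eps f\eps.
\]
Since $\C$ is linear and $\lambda^2\ne\lambda$, it contains $\eps f\eps$.
This map vanishes on $S$, so it is zero.
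Hence every codeword maps $S=\eps V$ into $W^g$.
This contradicts Lemma~\ref{lem:mrd}(i).
\end{proof}

\section{Results}\label{sec:results}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:apn}]
Suppose that $G(F)$ contains $Q=Q_8$.
By Proposition~\ref{prop:apninv} and Lemma~\ref{lem:quat}, both $V^Q$ and $W^Q$ have dimension $r=n/8$.
Take a nonzero $b\in V^Q$.
By~\eqref{eq:intertwiner}, $V/\langle b\rangle$ embeds into $W$ as a $Q$-module.
This contradicts Lemma~\ref{lem:quat}(i).

By Proposition~\ref{prop:apnklein} and (G2), every 2-subgroup $P$ is therefore cyclic.
By Proposition~\ref{prop:apninv} and (G3), $V$ and $W$ are free $P$-modules.
So $|P|$ divides $n$.
By (G4), $G(F)$ is solvable.

It remains to treat $\Aut(F)$.
We may assume $F(0)=0$.
Let $\Gamma$ be the stabilizer of the point $(0,0)$ of the graph.
It consists of linear maps, and $\Aut(F)=T\rtimes\Gamma$, because $T$ is normal and regular.
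So $\Gamma$ permutes, by conjugation, the linear parts of the maps~\eqref{eq:T}.
Subtract the identity from each of these linear parts.
The images of the resulting maps span $0\times W$, by Lemma~\ref{lem:restriction}.
Hence $\Gamma$ preserves $0\times W$.

An element of $\Gamma$ thus has the form $(x,y)\mapsto(Ax,By+Lx)$, with $F(Ax)=BF(x)+Lx$.
Then $(A,B)\in G(F)$, and this pair determines $L$.
So $\Gamma$ embeds into $G(F)$, and $\Aut(F)$ is solvable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mrd}]
By duality we may assume $2\le k\le n/2$.
Suppose that $G(\C)$ contains $Q=Q_8$.
By Proposition~\ref{prop:mrdinv} and Lemma~\ref{lem:quat}, we have $n=8r$ and $\dim W^Q=r$.
Since $n\ne8$, we have $r\ge2$.
Also $1\le k-1\le4r-1$.
So Lemma~\ref{lem:quat}(ii) contradicts Lemma~\ref{lem:mrd}(iii).

By Proposition~\ref{prop:mrdklein} and (G2), every 2-subgroup is cyclic.
By Proposition~\ref{prop:mrdinv} and (G3), its order divides $n$.
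By (G4), $G(\C)$ is solvable.
Its image in $\Aut(\C)$ is normal with abelian quotient, so $\Aut(\C)$ is solvable too.
\end{proof}

\subsection{Sharpness}
Theorem~\ref{thm:apn} fails in dimensions three and four.
\begin{itemize}
\item For $n=3$, let $\beta$ be the cross product on $\F_2^3$.
It vanishes only on dependent pairs.
Since $Ax\times Ay=A^{-\top}(x\times y)$ for $A\in\GL(3,2)$, the group $G(F)$ contains the simple group $\GL(3,2)$.
\item For $n=4$, let $V=\F_4^2$, and let $W$ be the space of $2\times2$ Hermitian matrices over $\F_4$.
Put $F(x)=xx^*$, where $*$ is the conjugate transpose.
For nonzero $x,y$, the equation $xy^*+yx^*=0$ forces $y=\lambda x$ with $\lambda=\bar\lambda$, so $y=x$.
Hence $F$ is APN.
Since $F(Ax)=AF(x)A^*$, the group $G(F)$ contains $\operatorname{SL}(2,4)\cong A_5$.
\end{itemize}
The function $x^3$ on $\F_{2^n}$ and the Gabidulin codes are preserved by a Frobenius map of order $n$.
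So in both theorems a Sylow 2-subgroup can have the largest order allowed.

\subsection{Consequences}
\paragraph*{Odd dimension}
If $n\ge5$ is odd, the groups $G(F)$ and $G(\C)$ of the two theorems have odd order.

\paragraph*{Functions of higher degree}
Functions whose graphs are affinely equivalent have isomorphic automorphism groups.
This relation is CCZ-equivalence.
So $\Aut(F)$ is solvable for every function in dimension $n\ge5$ that is CCZ-equivalent to a quadratic APN function.
This covers every APN permutation that could be found in the way Dillon's permutation was found~\cite{BDMW}.

\paragraph*{Subfield coefficients}
In dimension ten, only one of the 35 types of self-equivalence of order two in~\cite{Bellini} contains APN functions.
It is the type of the polynomials over $\F_{32}$.
The same holds in every dimension $n\ge5$ and for every power of two.

\begin{corollary}\label{cor:subfield}
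Let $F$ be a quadratic APN function of $\F_{2^n}$ with $n\ge5$, and let $e\ge1$.
Then $G(F)$ has an element of order $2^e$ if and only if $2^e$ divides $n$ and $F$ is EA-equivalent to a quadratic polynomial with coefficients in $\F_{2^{n/2^e}}$.
\end{corollary}

\begin{proof}
Let $(A,B)\in G(F)$ have order $2^e$.
By the proof of Theorem~\ref{thm:apn}, $2^e$ divides $n$, and $V$ and $W$ are free modules for the group generated by $(A,B)$.
Put $t=n/2^e$ and $\phi(x)=x^{2^t}$.
By the normal basis theorem, $\F_{2^n}$ is a free $\langle\phi\rangle$-module.
So $A$ and $B$ are both conjugate to $\phi$.

Hence $F$ is EA-equivalent to a function with the self-equivalence $(\phi,\phi)$.
By~\cite[Lemma~3]{Bellini}, a quadratic function has this self-equivalence exactly when its terms of algebraic degree two have coefficients in $\F_{2^t}$.
This also gives the converse.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

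We answered Hughes's solvability question for quadratic APN functions in all dimensions $n\ge3$.
We also answered it for square linear MRD codes in characteristic two with $3\le d\le n-1$, for $n\ge5$ and $n\ne8$.
In both cases a fixed element gives an intertwiner with a nonzero kernel, and this forces the 2-subgroups to be cyclic.

Three questions remain.
First, our argument gives nothing for semifields, where every nonzero codeword is invertible.
Second, in odd characteristic an involution is diagonalizable, so our comparison of fixed spaces does not exclude Klein four-groups.
Third, for MRD codes our proof does not exclude a Klein four-group when $n=4$, or a quaternion group when $n=8$.

\begin{thebibliography}{99}

\bibitem{HP} D.~R. Hughes and F.~C. Piper, \emph{Projective Planes}. New York: Springer, 1973.

\bibitem{Kourovka} E.~I. Khukhro and V.~D. Mazurov, Eds., ``Unsolved problems in group theory. The Kourovka Notebook,'' arXiv:1401.0300.

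\bibitem{Nyberg} K.~Nyberg, ``Differentially uniform mappings for cryptography,'' in \emph{EUROCRYPT '93}, LNCS 765, pp.~55--64.

\bibitem{Delsarte} P.~Delsarte, ``Bilinear forms over a finite field, with applications to coding theory,'' \emph{J. Combin. Theory Ser. A}, vol.~25, pp.~226--241, 1978.

\bibitem{BLLPR} C.~Beierle, P.~Langevin, G.~Leander, A.~Polujan, and S.~Rasoolzadeh, ``Millions of inequivalent quadratic APN functions in eight variables,'' arXiv:2508.04644.

\bibitem{Bellini} E.~Bellini, ``Quadratic APN functions of $\F_2^{10}$ with a self-equivalence of prime order,'' arXiv:2611.18358, 2026.

\bibitem{BH} M.~V.~D. Burmester and D.~R. Hughes, ``On the solvability of autotopism groups,'' \emph{Arch. Math.}, vol.~16, pp.~178--183, 1965.

\bibitem{Ganley} M.~J. Ganley, ``Baer involutions in semifields of even order,'' \emph{Geom. Dedicata}, vol.~2, pp.~499--508, 1974.

\bibitem{SZ} P.~Santonastaso and Y.~Zhou, ``On the autotopism groups and the equivalence of finite cyclic semifields,'' arXiv:2607.19172, 2026.

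\bibitem{LN} D.~Liebhold and G.~Nebe, ``Automorphism groups of Gabidulin-like codes,'' \emph{Arch. Math.}, vol.~107, pp.~355--366, 2016.

\bibitem{Sheekey} J.~Sheekey, ``MRD codes: constructions and connections,'' arXiv:1904.05813, 2019.

\bibitem{KZ} C.~Kaspers and Y.~Zhou, ``The number of almost perfect nonlinear functions grows exponentially,'' \emph{J. Cryptology}, vol.~34, 2021.

\bibitem{Dempwolff} U.~Dempwolff, ``The automorphism groups of doubly transitive bilinear dual hyperovals,'' \emph{Adv. Geom.}, vol.~17, 2017.

\bibitem{BL} C.~Beierle and G.~Leander, ``New instances of quadratic APN functions,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, pp.~670--678, 2022.

\bibitem{Baudrin} J.~Baudrin, C.~Beierle, P.~Felke, G.~Leander, P.~Neumann, L.~Perrin, and L.~Stennes, ``Commutative cryptanalysis as a generalization of differential cryptanalysis,'' \emph{Des. Codes Cryptogr.}, vol.~93, pp.~3243--3281, 2025.

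\bibitem{Yoshiara} S.~Yoshiara, ``Equivalences of quadratic APN functions,'' \emph{J. Algebraic Combin.}, vol.~35, pp.~461--475, 2012.

\bibitem{DE} U.~Dempwolff and Y.~Edel, ``Dimensional dual hyperovals and APN functions with translation group,'' \emph{J. Algebraic Combin.}, vol.~39, pp.~457--496, 2014.

\bibitem{Gorenstein} D.~Gorenstein, \emph{Finite Groups}, 2nd~ed. New York: Chelsea, 1980.

\bibitem{Chouinard} L.~G. Chouinard, ``Projectivity and relative projectivity over group rings,'' \emph{J. Pure Appl. Algebra}, vol.~7, pp.~287--302, 1976.

\bibitem{FT} W.~Feit and J.~G. Thompson, ``Solvability of groups of odd order,'' \emph{Pacific J. Math.}, vol.~13, pp.~775--1029, 1963.

\bibitem{Gow} R.~Gow, ``Rank-related dimension bounds for subspaces of bilinear forms over finite fields,'' arXiv:1703.07266, 2017.

\bibitem{BDMW} K.~A. Browning, J.~F. Dillon, M.~T. McQuistan, and A.~J. Wolfe, ``An APN permutation in dimension six,'' \emph{Contemp. Math.}, vol.~518, pp.~33--42, 2010.

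\end{thebibliography}

\end{document}
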